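\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\Cond}{\mathrm{Cond}}

\title{Broadcast from Partial Broadcast\\ with Polynomial Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every $b$ out of $n$ parties share a broadcast channel. Considine et al.\ (J.~Cryptology 2005) showed that global broadcast with $h$ honest parties is then possible exactly when $2n/h<b+1$. Their protocols are polynomial in the number $\binom nb$ of channels, which can be exponential in $n$. We show that whenever broadcast is possible, it can be achieved deterministically with $n^{O(1)}$ rounds and $n^{O(1)}$ bits, where the exponents do not depend on $b$. This holds for general adversary structures as well. The protocol uses unrestricted local computation. We also give a version with $n^{O(1)}$ bits and running time $n^{O(\log b)}$.
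\end{abstract}

\tableofcontents

\section{Introduction}

Pease, Shostak and Lamport proved that $n$ parties connected by pairwise channels can simulate a broadcast channel if and only if fewer than a third of them are corrupt~\cite{PSL80}. Fitzi and Maurer found that broadcast channels among triples of parties raise this bound to one half~\cite{FM00}. Considine, Fitzi, Franklin, Levin, Maurer and Metcalf~\cite{CFF05} then determined the power of broadcast channels among $b<n$ parties, also called \emph{$b$-minicasts}. If at least $h$ parties are honest, global broadcast is possible if and only if
\begin{equation}\label{eq:threshold}
2n/h<b+1 .
\end{equation}
Raykov~\cite{Ray15} extended this characterization to general adversary structures. Later work also covers incomplete networks~\cite{JMS12,LMM19} and asynchronous networks~\cite{GHL20}.

The cost of broadcast in this model is less well understood. The protocols of~\cite{CFF05} are polynomial in the size $\binom nb$ of the network, and the sender starts by using every channel it belongs to. By~\eqref{eq:threshold} one needs $b\ge\lfloor 2n/h\rfloor$, so this cost is superpolynomial when $3\le h=o(n)$. For $h=\sqrt n$ it is $2^{\Theta(\sqrt n\log n)}$, and for $h=3$ it is $2^{\Theta(n)}$. To our knowledge no better bound was known at optimal resilience, even for randomized protocols. Can broadcast be achieved with communication polynomial in $n$ for all $b$?

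We show that it can. In our protocols the parties find out during the execution which few channels have to be used.

\subsection{Results on broadcast}

Let $P$ be the set of parties. We describe the adversary by the family $\cH$ of subsets of $P$ that may be the set of honest parties. This family is nonempty and closed under supersets.

\begin{definition}
An \emph{$m$-chain} of $\cH$ is a partition of $P$ into nonempty sets $S_0,\dots,S_{m-1}$ such that $S_i\cup S_{i+1}\in\cH$ for all $i$, with indices modulo $m$.
\end{definition}

Raykov~\cite{Ray15} proved that broadcast from $b$-minicasts is possible if and only if $\cH$ has no $(b+1)$-chain. If $\cH$ consists of the sets of size at least $h$, then a $(b+1)$-chain gives $2n\ge(b+1)h$. So the next two theorems apply in particular under~\eqref{eq:threshold}. All constants in $O(\cdot)$ are absolute unless we say otherwise.

\begin{theorem}\label{thm:main}
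Let $n>b\ge3$, and let $\cH$ have no $(b+1)$-chain. Then there is a deterministic, error-free broadcast protocol from $b$-minicasts that takes $O(b^5n\log n)$ rounds and in which the honest parties send $n^{O(1)}$ bits.
\end{theorem}

Theorem~\ref{thm:main} does not bound local computation. We can bound it at the price of more rounds. A query to a membership oracle for $\cH$ counts as one step.

\begin{theorem}\label{thm:effective}
Under the same assumptions there is a deterministic, error-free broadcast protocol in which the honest parties send $n^{O(1)}$ bits, and whose number of rounds and local running time are $n^{O(\log b)}$.
\end{theorem}

Thus the running time drops from $\binom nb^{O(1)}$ to a bound that is quasi-polynomial for every $b$. We do not know whether all three measures can be made polynomial at once.

\subsection{Proxcast and the main result}

Both theorems rest on a graded form of broadcast from~\cite{CFF05}. Call a collection of integers \emph{adjacent} if any two of them differ by at most one.

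\begin{definition}
In a \emph{proxcast of width $k$} a sender holds a bit $\beta$, and every party outputs a \emph{level} in $\{0,\dots,k\}$. The levels of honest parties must be adjacent. If the sender is honest, they must all be equal to $k\beta$.
\end{definition}

A proxcast of width $b-1$ is obtained in~\cite{CFF05} by sending the bit on all $\binom{n-1}{b-1}$ channels of the sender. Our main result removes this cost.

\begin{theorem}\label{thm:proxcast}
For $n>b\ge3$ there is a deterministic proxcast of width $b-1$ from $b$-minicasts that tolerates any number of corruptions, takes $O(b^4\log n)$ rounds, and in which the honest parties send $n^{O(1)}$ bits.
\end{theorem}

\subsection{Our techniques: learning a route}

The obstacle to proxcast is a sequence of views in which neighbours can belong to two honest parties of one execution, and whose two ends are views of the sender with different inputs. Such a sequence is contradictory if the sender ever uses a channel containing all of its parties. There are up to $n^{b-1}$ candidates for this channel, and nobody knows the right one.

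We let the parties learn it. A party proposes a short list of routes to the sender, and the sender transmits on channels containing these routes. If a route delivers a wrong value, then two consecutive parties on it disagree about the contents of a common channel. This cannot happen on a link of the true sequence.

The difficulty is that requests and reports must themselves travel along the unknown sequence. Each party has $n$ possible neighbours, so forwarding everything multiplies the cost by $n$ at every hop. We avoid this by transmitting on \emph{unions of two routes}. Then any two routes can be compared on one channel, and a single correct route determines the value, whatever the other routes are. Communication at distance $\ell$ is learned using communication at smaller distances, and the errors of different distances add up instead of multiplying.

Several ingredients are known. Locating a faulty link on a route is the basis of Byzantine-resilient routing~\cite{AHNR02}, and bounding the number of disputes is the idea of dispute control~\cite{BH06}. Our learner uses Clarkson's reweighting~\cite{Cla95} with $\varepsilon$-nets~\cite{HW87}. Reducing broadcast to proxcast, and deciding by chains of levels, are due to~\cite{CFF05,Ray15}. We give our own reduction because we need polynomially many calls for general $\cH$. It uses decreasing thresholds in the manner of Dolev and Strong~\cite{DS83} and the phase-king method~\cite{BGP89}.

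\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:reduction} reduces broadcast to proxcast. Theorem~\ref{thm:proxcast} is proved in Section~\ref{sec:main}, and Section~\ref{sec:effective} gives a proxcast with bounded running time. These three sections are independent of each other. We combine them in Section~\ref{sec:derivation} and list open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. Throughout, $|P|=n>b\ge3$. Communication is synchronous. A \emph{channel} is a set $C\subseteq P$ with $|C|\le b$. In every round each $y\in C$ may send a string on $C$. All members of $C$, including $y$, receive the same string and know $y$ and $C$. If $y$ sends nothing, they all see that. A channel of size less than $b$ can be simulated on a fixed superset of size $b$ by attaching its name to the message. Strings have prescribed lengths, and a missing or malformed string is read as zeros. To \emph{ping} a channel is to send the bit $1$ on it.

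Honest parties follow the protocol, and corrupt parties act arbitrarily. There is no setup. In \emph{broadcast} a sender holds a bit. In every execution whose honest set belongs to $\cH$, all honest parties must output the same bit, and this must be the sender's bit if the sender is honest. Longer messages can be broadcast bit by bit. We write $t=n-\min_{H\in\cH}|H|$. If $\cH$ has no $(b+1)$-chain, then $\emptyset\notin\cH$, so $t<n$.

Corrupt parties can flood the network. Therefore we count only bits sent by honest parties, and we let a party look up what arrived on a given channel without reading the others.

The following is the proxcast of~\cite{CFF05}, written so that the bit $0$ costs nothing.

\begin{lemma}\label{lem:direct}
For $1\le k\le b-1$ there is a one-round proxcast of width $k$ with local time $n^{O(k)}$ that tolerates any number of corruptions. The sender sends $\binom{n-1}{k}$ pings if its bit is $1$, and no other messages are sent.
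\end{lemma}
\begin{proof}
If its bit is $1$, the sender $s$ pings all channels of size $k+1$ that contain it. It outputs $k$ times its bit. Call a nonempty $Z\subseteq P\setminus\{s\}$ with $|Z|\le k$ \emph{good} if $s$ pinged all channels of size $k+1$ containing $Z\cup\{s\}$. Every member of $Z$ can check this. A party $p\ne s$ outputs $k+1-|Z|$ for a smallest good $Z\ni p$, and $0$ if there is none. This is correct for an honest sender. If $p$ has level at least $2$ due to $Z$, then $Z\cup\{p'\}$ is good for any $p'\neq s$. So the level of $p'$ is lower by at most one.
\end{proof}

\section{From proxcast to broadcast}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
If $\cH$ has no $(b+1)$-chain, then broadcast reduces to $O(bn^3\log^2b)$ proxcasts of width $b-1$, arranged in $O(b(t+1))$ batches of parallel calls. The reduction is deterministic, runs in polynomial time and uses no other communication.
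\end{proposition}

We first record how chains arise.

\begin{lemma}\label{lem:ring}
Let $m\ge4$ and $E_0,\dots,E_{m-1}\in\cH$. Suppose that any two of these sets that are not neighbours in the cyclic order are disjoint, and that $E_e\cap E_{e+1}\ne\emptyset$ for $0\le e\le m-2$. Then $\cH$ has an $(m-1)$-chain. If also $E_{m-1}\cap E_0\neq\emptyset$, then $\cH$ has an $m$-chain.
\end{lemma}
\begin{proof}
Put $S_e=E_e\setminus E_{e-1}$, with indices modulo $m$. These sets are disjoint. Since $E_{e-1}\cap E_{e+1}=\emptyset$, we have $E_e\cap E_{e+1}\subseteq S_e$, and hence $E_{e+1}\subseteq S_e\cup S_{e+1}$. Add all unused parties to $S_0$. Only $S_{m-1}$ can be empty, and it is nonempty if $E_{m-1}\cap E_0\neq\emptyset$. This gives the second claim. Merging $S_{m-1}$ with $S_{m-2}$ gives the first.
\end{proof}

\begin{lemma}\label{lem:widen}
Let $w\ge2$. Each of the following can be done with $n\lceil\log(w+1)\rceil$ parallel proxcasts of width $w$.
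\begin{enumerate}[(a)]
\item If $\cH$ has no $(w+1)$-chain, adjacent levels in $\{0,\dots,w\}$ can be turned into adjacent levels in $\{0,\dots,w+1\}$. If all honest levels are $0$ they stay $0$, and if all are $w$ they become $w+1$.
\item If $\cH$ has no $(w+2)$-chain, the outputs of a proxcast of width $w$ with sender $s$ can be turned into outputs of a proxcast of width $w+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the honest set. Every party $q$ proxcasts the binary digits of its level $\ell_q$. For $0\le i\le w$, let $d_p(q,i)$ be the maximum, over all digit positions, of the distance between the level that $p$ obtained and $w$ times the corresponding digit of $i$. For honest $p,p'$ we have
\begin{equation}\label{eq:d}
d_p(q,\ell_q)=0\ \ (q\in H),\quad |d_p(q,i)-d_{p'}(q,i)|\le1,\quad d_p(q,i)+d_p(q,i')\ge w\ \ (i\ne i').
\end{equation}
Put $\rho_j(e)=j-e$ for $e\le j$, and $\rho_j(e)=e-j-1$ for $e>j$. A party $p$ of level $j$ computes, for $0\le e\le w+1$,
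\[
E_e(p)=\{q: d_p(q,i)\le\rho_j(e)\text{ for some }i\in\{e-1,e\}\cap\{0,\dots,w\}\}.
\]
In case (b) it then puts $s$ into $E_0(p)$ and $E_{w+1}(p)$, and removes $s$ from the other sets. Say that $p$ is \emph{anchored below} if $E_0(p),\dots,E_j(p)$ belong to $\cH$ and consecutive ones intersect. Say that $p$ is \emph{anchored above} if the same holds for $E_{j+1}(p),\dots,E_{w+1}(p)$.

Let $c=\lceil w/2\rceil$. If $j<c$, then $p$ outputs $j$ when it is anchored below, and $j+1$ otherwise. If $j\ge c$, then $p$ outputs $j+1$ when it is anchored above, and $j$ otherwise. In case (b) the sender instead outputs $w+1$ times its bit.

If all honest levels are $0$, then $E_0(p)\supseteq H$ and all outputs are $0$. If all are $w$, then $E_{w+1}(p)\supseteq H$ and all outputs are $w+1$. It remains to exclude that honest parties $p,p'$ have levels $j,j+1$ and output $j,j+2$. In case (b) this requires $s$ to be corrupt. All honest levels lie in $\{j,j+1\}$, so~\eqref{eq:d} gives
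\[
E_e(p)\subseteq E_e(p')\ \ (e\le j),\qquad H\subseteq E_{j+1}(p)\cap E_{j+1}(p'),\qquad E_e(p')\subseteq E_e(p)\ \ (e\ge j+2).
\]
Also $p\in E_j(p)\cap E_{j+1}(p)$ and $p'\in E_{j+1}(p')\cap E_{j+2}(p')$. It follows that if $p$ is anchored below then so is $p'$, and if $p'$ is anchored above then so is $p$. This excludes the outputs $j,j+2$ unless $j+1=c$. In that case $p'$ is anchored both below and above.

Write $E_e=E_e(p')$. Then $E_0,\dots,E_{w+1}\in\cH$, and consecutive sets intersect. Let $e'\ge e+2$ and $(e,e')\ne(0,w+1)$. By~\eqref{eq:d}, a common member of $E_e$ and $E_{e'}$ would force $\rho_c(e)+\rho_c(e')\ge w$. But this sum is at most $2c-2$ if $e'\le c$, at most $2w-2c-2$ if $e>c$, and equal to $e'-e-1$ otherwise. Each of these is less than $w$. So Lemma~\ref{lem:ring} gives a $(w+1)$-chain. In case (b) we have $s\in E_0\cap E_{w+1}$, and it gives a $(w+2)$-chain. Both are contradictions.
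\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Lemma~\ref{lem:widen}(b) with $w=b-1$ gives a proxcast of width $b$. Hence Lemma~\ref{lem:widen}(a) is available with $w=b$.

For any $K\ge b$ we can now stretch adjacent levels from $\{0,\dots,K\}$ to $\{0,\dots,K+1\}$. A party of level $\ell$ enters Lemma~\ref{lem:widen}(a) with $\min(\ell,b)$ and adds $\max(\ell-b,0)$ to the result. If some honest level exceeds $b$, then all honest parties enter with $b$, and every level grows by one. So adjacency is preserved, as is unanimity at either end of the range.

The sender proxcasts its bit with width $b$. Then $t$ distinct parties other than the sender act in turn as the \emph{king} of the following phase.
\begin{enumerate}
\item Stretch $b+1$ times, obtaining levels $\ell_p\in\{0,\dots,2b+1\}$.
\item The king proxcasts, with width $b$, the bit $1$ if its level exceeds $b$ and the bit $0$ otherwise. Let $y_p$ be the level that $p$ obtains.
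\item The new level of $p$ is the median of $\ell_p-b-1$, $y_p$ and $\ell_p$.
\end{enumerate}
At the end a party outputs $1$ if its level is $b$, and $0$ otherwise.

The new levels lie in $\{0,\dots,b\}$. They are adjacent because each of the three arguments is adjacent across honest parties. If all honest levels are $0$, or all are $b$, a phase does not change them. This settles the case of an honest sender.

If the sender is corrupt, some king is honest. If this king sends $0$, then all honest parties have $\ell_p\le b+1$ and $y_p=0$, so their medians are $0$. If it sends $1$, they all have $\ell_p\ge b$ and $y_p=b$, so their medians are $b$. Either way they agree from then on.

Finally, a stretch takes two batches and $O(n^2\log^2b)$ calls of width $b-1$, and there are $(b+1)t$ stretches.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section any set of parties may be honest. We describe a protocol without outputs, prove that it separates the two inputs of the sender $s$, and then define the levels.

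\subsection{The learner}

\begin{lemma}\label{lem:learner}
Let $g,R$ be positive integers, let $\Pi$ be a nonempty finite set, and let $\mathcal S$ be a family of at most $2^g$ subsets of $\Pi$. There is a deterministic learner that keeps a list of at most $gR$ elements of $\Pi$ and has the following property. Suppose that it is updated at most $R$ times, each time with a set from $\mathcal S$ that is disjoint from its current list. Then every element of $\Pi$ belongs to at most $\log|\Pi|+2$ of these sets, counted with multiplicity.
\end{lemma}
\begin{proof}
Initially all elements have weight $1$. An update with $S$ doubles the weights in $S$. The learner keeps the first list of $gR$ elements that meets every set of $\mathcal S$ having more than a $1/R$ fraction of the total weight. Such a list exists, since $gR$ independent samples from the weights fail with probability at most $2^g(1-1/R)^{gR}<1$. An update therefore multiplies the total weight by at most $1+1/R$, and the total weight never exceeds $3|\Pi|$. An element that was doubled $a$ times has weight $2^a$.
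\end{proof}

\subsection{The protocol}

Let $r=\lceil b/2\rceil$. The protocol has $R$ \emph{steps}, where $R$ is fixed below. In step $\tau$ every party $y$ has a \emph{bulletin} $B_y(\tau)\in\{0,1\}^L$. The first bit of every bulletin of $s$ is its input.

A \emph{route} of length $\ell$ from $x$ to $y$ is a sequence of parties $\pi=(v_0,\dots,v_\ell)$ with $v_0=x$ and $v_\ell=y$. Repetitions are allowed. Its \emph{links} are the triples $(i,v_{i-1},v_i)$. We also write $\pi$ for the set of parties on the route.

For all $m,y\in P$ and $1\le\ell\le r$, with $m=y$ if $\ell=1$, each party $x$ runs four learners of \emph{type} $(x,m,y,\ell)$, one for each residue modulo $4$. For these learners $\Pi$ is the set of routes of length $\ell$ from $x$ to $y$ with $v_1=m$. A member of $\mathcal S$ consists of all routes in $\Pi$ that avoid some given set of links, so we can take $g=rn^2$. A learner \emph{serves} the steps $\tau\ge3$ with its residue.

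Let $\cL_\ell(x,y,\tau)$ be the union, over all $m$, of the lists held at the end of step $\tau-2$ by the learners of type $(x,m,y,\ell)$ that serve $\tau$. For $\tau\le2$ it is empty. Put
\[
\cC(x,y,\tau)=\{\pi\cup\pi':\ \pi\in\cL_\ell(x,y,\tau),\ \pi'\in\cL_{\ell'}(x,y,\tau),\ \ell+\ell'\le b\}.
\]
The two routes have the same ends, so $|\pi\cup\pi'|\le\ell+\ell'\le b$ and these sets are channels. A route $\pi\in\cL_\ell(x,y,\tau)$ \emph{carries} a string $B$ if, in the first round of step $\tau$, party $x$ receives $B$ from $y$ on $\pi\cup\pi'$ for every $\pi'$ as above.

For $1\le \ell<r$ we have $2\ell\le b$. Hence any two routes in $\cL_\ell(x,y,\tau)$ have a common channel, and at most one string is carried by routes of this list. The \emph{reading} $D_\ell(x,y,\tau)$ is this string, or zeros if there is none. We also put $D_0(x,x,\tau)=B_x(\tau)$, and let $D_0(x,y,\tau)$ be zeros for $y\ne x$.

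Step $\tau$ has three rounds. The last two use only pairwise channels.
\begin{description}
\item[Round 1.] Party $y$ sends $B_y(\tau)$ on every channel containing $y$ that is requested from $y$ in any of its readings $D_i(y,m,\tau-1)$. Then all parties compute their readings for step $\tau$.
\item[Round 2.] Every party reports all these readings to every party.
\item[Round 3.] Party $x$ updates the learners that complained about step $\tau-2$, as explained below. Then it sends to every party the \emph{request} that each $y$ should use the channels $\cC(x,y,\tau+2)$.

Next, consider a learner of type $(x,m,y,\ell)$ that serves $\tau$. Let $B^*$ be the value of $D_{\ell-1}(m,y,\tau)$ reported by $m$. If no route on its list carries $B^*$, the learner \emph{complains} about step $\tau$. For every $\pi$ on its list it picks a channel $C_\pi\in\cC(x,y,\tau)$ containing $\pi$, and a position $a_\pi$ at which the string that $x$ received from $y$ on $C_\pi$ differs from $B^*$. The pairs $(C_\pi,a_\pi)$ are sent to $m$.
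\end{description}

Apart from its first bit, the bulletin $B_v(\tau+1)$ consists of two parts.
\begin{itemize}
\item Copies of the requests and complaints that $v$ received in round 3 of step $\tau$.
\item \emph{Answers}. For each reading $D_i(v,m,\tau)$, and each pair $(C,a)$ that appears there in a complaint of type $(x,m,y,\ell)$, party $v$ writes bit $a$ of the string it received from $y$ on $C$ in round 1 of step $\tau-1$. It writes $0$ if $v\notin C$.
\end{itemize}
Each item has its own fixed slot. The first bulletins contain no such items.

A learner of type $(x,m,y,\ell)$ that complained about step $\tau$ is updated in step $\tau+2$ as follows. For each $\pi=(v_0,\dots,v_\ell)$ on its list, $x$ forms bits $\beta_0,\dots,\beta_\ell$:
\begin{itemize}
\item $\beta_0$ is bit $a_\pi$ of the string that $x$ received from $y$ on $C_\pi$ in step $\tau$;
\item $\beta_\ell$ is bit $a_\pi$ of $B^*$;
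\item for $0<i<\ell$, the bit $\beta_i$ is taken from $D_{i-1}(m,v_i,\tau+2)$, as reported by $m$. It is the content of the slot in which $v_i$ answers this item of the complaint on the basis of $D_{i-1}(v_i,m,\tau+1)$.
\end{itemize}
Since $\beta_0\ne\beta_\ell$, there is an $i$ with $\beta_{i-1}\ne\beta_i$. Party $x$ \emph{marks} the link $(i,v_{i-1},v_i)$ for the first such $i$. The learner is updated with the set of routes that avoid all links marked for this complaint. This set is disjoint from its list, whatever the other parties do.

We will take $R=n^{O(1)}$. Then lists have polynomial size, and a bulletin has $n^{O(1)}$ slots of at most $n+\lceil\log L\rceil$ bits each. So some $L=n^{O(1)}$ is large enough. Any string, read as a bulletin, requests only polynomially many channels. Hence honest parties send $n^{O(1)}$ bits in every execution.

\subsection{From the protocol to levels}

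The \emph{view} of a party consists of its name, its input and everything it receives. The \emph{view graph} is the finite graph whose vertices are the views of honest parties in all executions. Two views, possibly equal, are joined if they occur at honest parties of one execution. Joined views agree on the contents of every channel that contains both of their parties. A view determines all actions of its party, so we speak of the bulletins, lists and readings of a view.

\begin{lemma}\label{lem:separation}
For a suitable $R=O(b^4\log n)$, there is no walk $u_0,\dots,u_b$ in the view graph in which $u_0$ and $u_b$ are views of $s$ with different inputs.
\end{lemma}
\begin{proof}
Suppose that there is such a walk. Consider an ordered pair $(j,j')$ at distance $\ell=|j-j'|$, where $1\le\ell\le r$. Let $x$ and $y$ be the parties of $u_j$ and $u_{j'}$. We say that the pair \emph{succeeds} in step $\tau$ if, in the view $u_j$, some route of $\cL_\ell(x,y,\tau)$ carries the bulletin that $u_{j'}$ has in step $\tau$. Otherwise it \emph{fails}. If it succeeds and $\ell<r$, then the reading $D_\ell(x,y,\tau)$ of $u_j$ equals this bulletin. We then say that $u_j$ reads $u_{j'}$ correctly. Every view reads itself correctly through $D_0$.

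Call a failure in step $\tau$ \emph{fresh} if $3\le\tau\le R-2$ and all pairs at smaller distances succeed in steps $\tau-1,\dots,\tau+2$. We claim that each pair has at most $4(r\log n+2)$ fresh failures.

Let $x_0=u_j,x_1,\dots,x_\ell=u_{j'}$ be the views along the walk between the two ends of the pair. Let $\pi^*$ be the route formed by their parties, and let $m$ be the party of $x_1$. Fix a fresh failure in step $\tau$, and consider the learner of type $(x,m,y,\ell)$ that serves $\tau$ in the view $x_0$. Since $x_0$ and $x_1$ are joined, the pairwise messages between them arrive unchanged. Freshness gives three facts.
\begin{enumerate}[(i)]
\item The request of $x_0$ for step $\tau$ is in the bulletin of $x_1$ in step $\tau-1$, and $x_\ell$ reads this bulletin correctly. So in step $\tau$ the view $x_\ell$ sends its bulletin on all channels of $\cC(x,y,\tau)$.
\item In step $\tau$ the view $x_1$ reads $x_\ell$ correctly, so $B^*$ is the bulletin of $x_\ell$. As the pair fails, the learner complains.
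\item For $0<i<\ell$, the view $x_i$ reads $x_1$ correctly in step $\tau+1$, and $x_1$ reads $x_i$ correctly in step $\tau+2$. Both readings are at distance $i-1$.
\end{enumerate}
Take a route $\pi$ on the learner's list, and an index $i$ at which $\pi$ and $\pi^*$ have the same party. Then $\beta_i$ is bit $a_\pi$ of what the view $x_i$ received from $y$ on $C_\pi$ in step $\tau$. This holds by definition for $i=0$, by (i) and (ii) for $i=\ell$, and by (iii) otherwise.

Now suppose that $\pi$ and $\pi^*$ have the same $i$th link. The views $x_{i-1}$ and $x_i$ are joined and their parties lie in $C_\pi$, so $\beta_{i-1}=\beta_i$. Hence no link of $\pi^*$ is marked, and $\pi^*$ belongs to the set with which the learner is updated. By Lemma~\ref{lem:learner}, this happens at most $r\log n+2$ times for each of the four learners. The claim follows.

Let $F$ consist of the steps $1,2,R-1,R$ and all steps with a fresh failure. Then
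\[
|F|\le f:=4+4b(b+1)(r\lceil\log n\rceil+2).
\]
A failure in a step outside $F$ is at most two steps away from a failure at a smaller distance. By induction on the distance, every failure is at most $2r$ steps away from $F$. Set $R=(4r+1)f+1$. Then there is a step $\tau$ in which all pairs succeed.

Take $j=\lfloor b/2\rfloor$, and let $x$ be the party of $u_j$. The pairs $(j,0)$ and $(j,b)$ succeed in step $\tau$. So in the view $u_j$, a route $\pi\in\cL_j(x,s,\tau)$ carries the bulletin of $u_0$, and a route $\pi'\in\cL_{b-j}(x,s,\tau)$ carries the bulletin of $u_b$. Both bulletins equal the string received from $s$ on $\pi\cup\pi'$. But their first bits differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proxcast}]
Run the protocol above. Each party computes the distance $d$, possibly infinite, in the view graph from its own view to the set of views of $s$ with input $0$. It outputs $\min\{\max\{d-1,0\},\,b-1\}$.

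The views of honest parties are joined, so their levels are adjacent. If $s$ is honest with input $0$, then $d\le1$ for all honest parties, and they output $0$. Suppose that $s$ is honest with input $1$. Every vertex has a loop, so by Lemma~\ref{lem:separation} the view of $s$ has $d\ge b+1$. Thus all honest parties have $d\ge b$ and output $b-1$.
\end{proof}

\section{Effective version}\label{sec:effective}

Neither the learner nor the distance in the view graph is computed efficiently in the previous section. Here we give a different construction in which the levels are explicit. Again any set of parties may be honest.

A \emph{$k$-service} runs for a prescribed number of \emph{steps}. In each step every party supplies a bit, which may depend on the past, and the service performs a proxcast of width $k$ for each of these bits.

\begin{proposition}\label{prop:service}
For $2\le k\le b-1$ there is a deterministic $k$-service in which each step takes $n^{O(\log k)}$ rounds and the local time is polynomial in $n$ and the total number of rounds. Honest parties send only pings. If they supply $M$ ones in total, they send $O(n^8M+n^{19}\log k)$ pings, regardless of the number of steps.
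\end{proposition}

For $k\le7$ this follows from Lemma~\ref{lem:direct}. Let $k\ge8$, and put $r=\lceil k/3\rceil$ and $D=2r+1$. Then $D\le0.9k$. We build a $k$-service on top of one $D$-service. The main point is that honest parties will supply only $O(n^{11})$ ones to the $D$-service, however long the $k$-service runs.

\subsection{Boards}

To \emph{announce} a string, a party supplies its bits to the $D$-service in steps reserved for this purpose. At all other times it supplies $0$. A party $p$ \emph{hears} from $q$ the bits obtained by rounding each level to the nearer of $0$ and $D$. Let $\err_p(q)$ be the largest rounding error that $p$ has had for $q$ so far. For honest $p$ and $p'$:
\begin{itemize}
\item if $q$ is honest, then $p$ hears $q$ correctly and $\err_p(q)=0$;
\item[$(\star)$] if $\err_p(q)<r$, then $p$ and $p'$ have heard the same from $q$, and $\err_{p'}(q)\le\err_p(q)+1$.
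\end{itemize}

For every sender $s$ and every pair of \emph{relays} $z_1,z_2\in P$ the parties carry out a separate \emph{run}, with its own reserved rounds. Fix a run and put $z_0=s$. Let $\Gamma$ be the layered graph with root $(0,s)$, with vertices $(i,v)$ for $1\le i\le k$ and $v\in P$, and with all edges from each layer to the next. It has $N\le n^3$ edges. The party $v$ \emph{owns} $(i,v)$. The layers are split into the \emph{zones}
\[
Z_0=\{0,\dots,r\},\qquad Z_1=\{r+1,\dots,2r\},\qquad Z_2=\{2r+1,\dots,k\}.
\]
A \emph{table} assigns an $N$-bit entry to each vertex, and a \emph{board} is a sequence of tables. To \emph{truncate} a sequence of entries for one vertex is to keep its first $2N+1$ nonzero entries and replace the later ones by zeros. Boards are truncated vertex by vertex. A table is \emph{posted} as follows.
\begin{enumerate}
\item The owner of each vertex announces an entry for it.
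\item For $\sigma=2,1,0$ in this order, $z_\sigma$ announces a partial table $U_\sigma$. On $Z_\sigma$ it contains the entries that $z_\sigma$ heard from the owners. On the later zones it contains $U_{\sigma+1}$, as heard from $z_{\sigma+1}$.
\item Put $V_0=U_0$. For $\sigma=1,2$ in this order, $z_\sigma$ announces the table $V_\sigma$, which is $V_{\sigma-1}$ as heard from $z_{\sigma-1}$.
\end{enumerate}
In each of these roles the announcer truncates the sequence that it announces over the whole life of the service. The \emph{$\sigma$-board} of $p$ is the sequence of tables $V_\sigma$ that $p$ has heard from $z_\sigma$. When acting as the owner of a vertex in $Z_\sigma$, a party uses its $\sigma$-board.

\subsection{Trials}

In each step of the $k$-service, each run performs $N+1$ \emph{trials}. A trial posts two tables. The board so far determines a subgraph $G$ of $\Gamma$, all of whose edges are reachable from the root. At the start of the service $G=\Gamma$, and $G$ is never reset.

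For an edge $e$ of $G$, let $\pi(e)$ be the lexicographically first path in $G$ that starts at the root and ends with $e$. Let $C(e)$ be the set of owners of its vertices. This is a channel, since $k+1\le b$. Let $E(u)$ be the set of edges $e$ of $G$ with $u\in\pi(e)$. A trial goes as follows.
\begin{enumerate}[(a)]
\item If its current bit is $1$, then $s$ pings $C(e)$ for every edge $e$ of $G$. For $e\in E(u)$, the owner of $u$ sets $o_u(e)=1$ if it sees a ping from $s$ on $C(e)$, and $o_u(e)=0$ otherwise.
\item A table of \emph{alarms} is posted. The owner of a non-root vertex $u$ announces a nonzero entry if and only if $o_u$ takes both values. The root announces zeros. The trial is \emph{noisy} if the posted table has an alarm at a non-root vertex $u$ with $E(u)\ne\emptyset$. Otherwise it is \emph{quiet}.
\item A table of \emph{reports} is posted. In a quiet trial all owners announce zeros. In a noisy trial the owner of $u$ announces $o_u$. The root announces just the current bit of $s$, which is read as a constant function.
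\item After a noisy trial $G$ is updated from the posted tables. Delete every edge $(u,u')$ that lies on some $\pi(e)$ for which the reported values $o_u(e)$ and $o_{u'}(e)$ differ. Delete all edges at every non-root vertex $u$ that has an alarm but a report constant on $E(u)$. Finally, delete the edges that are no longer reachable from the root.
\end{enumerate}

\begin{lemma}\label{lem:noisy}
Any board has at most $N$ noisy trials. In particular, every step has a quiet trial.
\end{lemma}
\begin{proof}
It suffices to show that a noisy trial deletes an edge. Let $u$ be a vertex whose alarm makes the trial noisy. If its report is constant on $E(u)$, its edges are deleted. Otherwise its report differs from the root's bit at some $e\in E(u)$. Then two consecutive vertices of $\pi(e)$ report different values for $e$.
\end{proof}

\subsection{Computing the levels}

The following conditions are evaluated by $p$ at the end of a step. Let $j\in Z_\sigma$, where $p=s$ if $j=0$. Let $B$ be the $\sigma$-board of $p$ in the run $(s,z_1,z_2)$. We say that $\Cond_j(p,z_1,z_2)$ holds if all of the following are true.
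\begin{enumerate}[(1)]
\item We have $\err_p(z_\sigma)\le j-\sigma r$, and truncation does not change $B$.
\item For every vertex $(i,v)$ with $i\in Z_\sigma$, $i\ge j$ and $\err_p(v)\le i-j$, the entries of $B$ at $(i,v)$ are the truncation of the entries that $p$ heard from the owner $v$.
\item If $\sigma<2$ and $\err_p(z_{\sigma+1})\le(\sigma+1)r-j$, then on the zones after $Z_\sigma$ the board $B$ is the truncation of the tables $U_{\sigma+1}$ that $p$ heard from $z_{\sigma+1}$.
\item The vertex $u=(j,p)$ is reachable from the root in the last graph determined by $B$. In the first quiet trial of the current step, $p$ saw a ping on $C(e)$ for every $e\in E(u)$.
\end{enumerate}
Define $\Near_j(p)$ by quantifying existentially over the relays already passed, and universally over the others:
\[
\Near_j(p)=\begin{cases}
\forall z_1\,\forall z_2\ \Cond_j(p,z_1,z_2), & j\in Z_0,\\
\exists z_1\,\forall z_2\ \Cond_j(p,z_1,z_2), & j\in Z_1,\\
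\exists z_1\,\exists z_2\ \Cond_j(p,z_1,z_2), & j\in Z_2.
\end{cases}
\]

\begin{lemma}\label{lem:near}
If $p$ and $p'$ are honest, $j<k$ and $\Near_j(p)$ holds, then $\Near_{j+1}(p')$ holds.
\end{lemma}
\begin{proof}
Let $j\in Z_\sigma$. Keep the existentially chosen relays. If $j+1\notin Z_\sigma$, also choose $z_{\sigma+1}=p$. Fix the remaining relays arbitrarily. Then $\Cond_j(p,z_1,z_2)$ holds with some board $B$. We first show that $p'$ uses the same board $B$ for layer $j+1$, and that it satisfies (1)--(3).

Suppose that $j+1\in Z_\sigma$. Then $\err_p(z_\sigma)\le j-\sigma r<r$, so by $(\star)$ the $\sigma$-board of $p'$ is $B$ and (1) holds. If $\err_{p'}(v)\le i-j-1$ with $i\in Z_\sigma$, then this error is less than $r$. By $(\star)$, party $p$ heard the same from $v$ and has $\err_p(v)\le i-j$. So (2) for $p$ implies (2) for $p'$. Condition (3) is transferred in the same way.

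Suppose instead that $j=(\sigma+1)r$ and $z_{\sigma+1}=p$. Truncation does not change $B$, so $p$ announced $B$ as its tables $V_{\sigma+1}$. Hence the $(\sigma+1)$-board of $p'$ is $B$ and (1) holds. Since $\err_p(p)=0$, condition (3) for $p$ says that on the zones after $Z_\sigma$ the board $B$ equals the tables $U_{\sigma+1}$ announced by $p$. These are the truncation of what $p$ heard from the owners in $Z_{\sigma+1}$ and from the next relay, if there is one. The error bounds in (2) and (3) for $p'$ are less than $r$. So, by $(\star)$, whenever they apply $p'$ heard the same as $p$. This proves (2) and (3).

It remains to prove (4). Put $u=(j,p)$, $u'=(j+1,p')$ and $f=(u,u')$. Both owners act according to $B$. By (2) for $p$ and for $p'$, the board $B$ contains the entries that they announced at $u$ and $u'$. A nonzero entry among these therefore belongs to a noisy trial of $B$. By Lemma~\ref{lem:noisy} each vertex has at most $2N$ of them, so truncation never suppressed anything. Thus $B$ contains the true alarms and reports of $u$ and $u'$.

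It follows that neither vertex ever has an alarm together with a constant report. If $f$ lies on $\pi(e)$, then $p,p'\in C(e)$, so they report the same value for $e$. This includes the case where $u$ is the root, because an honest $s$ pings all the channels $C(e)$ or none, according to its bit. Finally, $u$ is reachable in the last graph and hence in all earlier ones. So $f$ is never deleted, and $u'$ is reachable in the last graph.

In the first quiet trial of the current step, $p$ saw a ping on $C(f)$, and therefore so did $p'$. The vertex $u'$ raised no alarm in this trial, so $o_{u'}$ is constantly $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:service}]
The level of $p$ for the sender $s$ is the number of $j\in\{1,\dots,k\}$ for which $\Near_j(p)$ holds. By Lemma~\ref{lem:near} with $p'=p$, these $j$ form a final segment. By the same lemma, honest levels are adjacent.

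If $s$ is honest with bit $1$, then $\Near_0(s)$ holds by construction. So $\Near_1(p)$ holds for every honest $p$, and all honest levels are $k$. If $s$ is honest with bit $0$, it sends no pings in the trials of its runs during this step. A reachable non-root vertex $u$ has $E(u)\ne\emptyset$, so (4) fails for every $j\ge1$, and all honest levels are $0$.

We now count the cost. A one supplied by an honest sender causes at most $n^2(N+1)N=O(n^8)$ pings in trials. There are $n^3$ runs. Each has at most $n^2$ vertices, and for each vertex at most six sequences of entries are announced. By truncation, a sequence announced by an honest party has at most $(2N+1)N$ ones. So honest parties supply $O(n^{11})$ ones to the $D$-service. The same count applies at every stage of the recursion, and the recursion has depth $O(\log k)$. This gives $O(n^8M+n^{19}\log k)$ pings.

One step of the $k$-service takes $n^{O(1)}$ steps of the $D$-service and $n^{O(1)}$ further rounds, so it takes $n^{O(\log k)}$ rounds. At each stage of the recursion, the boards and the conditions are computed in polynomial time from the stored outputs of the stage below and the observed pings.
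\end{proof}

\section{Derivation of Theorems~\ref{thm:main} and~\ref{thm:effective}}\label{sec:derivation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implement the calls in Proposition~\ref{prop:reduction} by Theorem~\ref{thm:proxcast}. The calls of one batch run in parallel, and their messages are tagged. There are $O(bn)$ batches of $O(b^4\log n)$ rounds each, and $n^{O(1)}$ calls of $n^{O(1)}$ bits each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Use one $(b-1)$-service from Proposition~\ref{prop:service}. Give each call in Proposition~\ref{prop:reduction} its own step, in which all parties other than its sender supply $0$. The number of steps and the number of ones supplied are polynomial in $n$. So honest parties send $n^{O(1)}$ pings, and the number of rounds and the local time are $n^{O(\log b)}$.
\end{proof}

\begin{remark}
For fixed $b$ one can instead combine Proposition~\ref{prop:reduction} with Lemma~\ref{lem:direct}. This gives a polynomial-time protocol with $O_b(t+1)$ rounds and $O_b(n^{b+2})$ pings for every $\cH$ without a $(b+1)$-chain, given only a membership oracle for $\cH$. For threshold adversaries and fixed $b$, polynomial protocols were already given in~\cite{CFF05}.
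\end{remark}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Is there a broadcast protocol at optimal resilience whose local running time is polynomial in $n$ for all $b$? By Proposition~\ref{prop:reduction}, a polynomial-time proxcast of width $b-1$ would suffice.
\item The proxcast of Lemma~\ref{lem:direct} takes one round, and ours takes $O(b^4\log n)$. How many rounds are necessary if the communication is to be polynomial in $n$?
\item We made no attempt to optimize the exponents. How many minicasts does broadcast really need when $2n/h$ is just below $b+1$?
\end{itemize}

\end{document}
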